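\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ot{\otimes}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\End{{\rm End}}
\def\Tor{{\rm Tor}}
\def\Y{{\cal Y}}
\def\PP{{\cal P}}
\def\al{\alpha}
\def\la{\lambda}
\def\ga{\gamma}
\def\ep{\epsilon}
\def\ve{\varepsilon}
\def\vv{V^{\otimes 2}}
\def\Proof{\noindent{\bf Proof.\ }}
\def\qed{\hfill\rule{6.5pt}{6.5pt}\medskip}

\begin{document}

\title{Classification of deformations of the standard\\ Hecke symmetries of $GL(m|n)$ type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Y$ be the variety of all Hecke symmetries on a finite dimensional complex space, the parameter $q$ being a fixed number which is not a root of unity. We determine completely the connected components of $\Y$ which contain the standard symmetries of $GL(m|n)$ type. Equivalently, we classify all skew-invertible triangular Hecke symmetries.

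The answer is a quantum super-analog of the Belavin-Drinfeld list. Each symmetry is given by a parity sequence, a bicharacter $p$, and one complex number for each defining relation of the nilpotent parts of $U_q(gl(m|n))$ which is in resonance with $p$. The squares of odd root vectors and the quartic Serre relations both contribute. We prove that these numbers can be chosen arbitrarily, and that two sets of data give equivalent symmetries only if they differ by the action of the diagonal torus.
\end{abstract}

{\bf AMS Mathematics Subject Classification, 2020:} 16T25, 17B37, 81R50

\section{Introduction}
\label{sec:int}

A Hecke symmetry is the initial datum for the quantum analogs of the general linear group and of its Lie algebra, such as the RTT algebra and the (modified) Reflection Equation Algebra. By definition, it is an operator $R:\vv\to\vv$ satisfying
\begin{equation}
R_1R_2R_1=R_2R_1R_2,\qquad (R-q)(R+q^{-1})=0,
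\label{YB}
\end{equation}
where $R_i$ acts in the factors $i$ and $i+1$ of a tensor power of $V$. Throughout the paper $V$ is a complex space with a basis $x_1,\dots,x_N$, the number $q\ne0$ is {\em not a root of unity}, and $\omega=q-q^{-1}$. The solutions of (\ref{YB}) form an affine variety $\Y$. The group $G=GL(V)$ acts on it, and two solutions from one orbit are called {\em equivalent}.

The basic examples are the following ones (cf. \cite{Ma}). Fix a {\em parity sequence} $s\in\{\pm1\}^N$ with $m$ entries $+1$ and $n$ entries $-1$. Put $q_i=q$ if $s_i=1$ and $q_i=-q^{-1}$ if $s_i=-1$. Let $\PP_s$ be the set of matrices $p$ with $p_{ii}=q_i$ and $p_{ij}p_{ji}=1$ for $i\ne j$. Then
\begin{equation}
R_p(x_i\ot x_j)=
\begin{cases}
p_{ij}\,x_j\ot x_i+\omega\,x_i\ot x_j,& i<j,\\
p_{ij}\,x_j\ot x_i,& i\ge j,
\end{cases}
\label{Rp}
\end{equation}
is a Hecke symmetry. We call it {\em standard}.

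Gurevich, Pyatov and Saponov \cite{GPS} attached a Schur-Weyl category and a representation theory of the Reflection Equation Algebra to every {\em skew-invertible} Hecke symmetry, that is, to every one for which the map $Y\mapsto{\rm Tr}_{(2)}(R(I\ot Y))$ is a bijection of $\End(V)$. The first problem they list is to classify such symmetries. This problem is solved for $N=2$ \cite{Hi}, for the $GL(3)$ type \cite{EO,O}, and for the solutions commuting with a maximal torus \cite{MR}.

For larger $N$ the main source of examples is the Belavin-Drinfeld list of classical $r$-matrices \cite{BD}, which was explicitly quantized in \cite{ESS,S}. The work closest to ours is due to Fr{\o}nsdal and Galindo \cite{FG}. In the even case ($n=0$) they found all first order deformations of $R_p$ and a class of exact ones. Fr{\o}nsdal \cite{F} then constructed, in a more general setting, exact deformations whose leading terms pair a positive simple root vector with a negative one. In the super-case Karaali constructed classical $r$-matrices from Belavin-Drinfeld triples \cite{K1} and showed that other ones exist \cite{K2}.

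In the present paper we deal with three problems, for arbitrary $m$ and $n$ and a fixed numerical value of $q$.

The first problem is to find all first order deformations of $R_p$. We show that, apart from the variations of $p$, they are labelled by those defining relations of the two nilpotent parts of $U_q(gl(m|n))$ whose degrees satisfy a resonance condition. These may be commutation relations, squares of odd root vectors, or quartic Serre relations.

The second problem is to decide which linear combinations of these deformations extend to exact solutions. We prove that all of them do, and that the solutions are polynomial in the coefficients. In the even case a fixed $p$ gives only finitely many inequivalent solutions. In the super-case it can give a family whose number of moduli grows quadratically with $N$.

The third problem is global: which Hecke symmetries can be reached from a standard one by a continuous path in $\Y$? We prove that these are exactly the solutions just described, and we determine all equivalences among them. They fill $2^N$ connected components of $\Y$. They can also be characterized as the skew-invertible Hecke symmetries which are triangular in a suitable basis. The precise statement is Theorem \ref{main}.

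We stress that this is not a classification of all Hecke symmetries. The variety $\Y$ has other components. Some of them contain the symmetries of \cite{G} with non-classical Hilbert-Poincar\'e (HP) series. Another one contains the eight-vertex symmetry of Section \ref{sec:ex}, whose HP series is classical.

The paper is organized as follows. In the next Section we collect the facts on twists which are used later. Section \ref{sec:form} contains the main theorem. In Section \ref{sec:hom} we compute the homology of the standard RTT algebra and find the first order deformations. The exact solutions are constructed in Section \ref{sec:constr}, and the completeness of the list is proved in Section \ref{sec:comp}. Section \ref{sec:ex} is devoted to examples. A quantum super-version of Kostant's theorem and a finite enumeration based on it are placed in the Appendix.

\section{Elements of twisting technique}
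\label{sec:tw}

The material of this Section is essentially well known (cf. \cite{Dr,Da}). Let $R$ be a Hecke symmetry. Its RTT bialgebra $E=E(R)$ \cite{FRT} is generated by the entries of a matrix $t=\|t_{ij}\|$, with
$$
R\,t_1t_2=t_1t_2\,R,\qquad \Delta(t_{ij})=\sum_kt_{ik}\ot t_{kj},\qquad \ve(t_{ij})=\delta_{ij}.
$$
The dual of its component of degree $k$ is the commutant of the Hecke algebra ${\cal H}_k(q)$ in $\End(V^{\ot k})$.

An {\em $r$-cochain} is a linear form $\phi$ on $E^{\ot r}$. Equivalently, it is a family of operators $\phi_{k_1,\dots,k_r}$ on $V^{\ot(k_1+\dots+k_r)}$ commuting with ${\cal H}_{k_1}(q)\ot\dots\ot{\cal H}_{k_r}(q)$. The convolution of forms is the product of operators. The Hochschild differential with trivial coefficients reads
$$
(df)_{k,l}=I\ot f_l-f_{k+l}+f_k\ot I,\qquad
(d\phi)_{j,k,l}=I\ot\phi_{k,l}-\phi_{j+k,l}+\phi_{j,k+l}-\phi_{j,k}\ot I,
$$
and so on. The cohomology $H^r(E)$ is dual to $\Tor_r^E$. Here and below $\Tor^A_r$ without arguments means $\Tor_r^A(\C,\C)$, where $A$ acts on $\C$ through its augmentation.

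We need the following properties.
\begin{enumerate}
\item A 1-cocycle $f$ is determined by $f_1$, which is subject only to $[R,f_1\ot I+I\ot f_1]=0$. Thus $H^1(E)$ is the Lie algebra of the stabilizer of $R$ in $G$.

\item An invertible 2-cochain $J$ is called a {\em twist} if
\begin{equation}
J_{j+k,l}\,(J_{j,k}\ot I)=J_{j,k+l}\,(I\ot J_{k,l}).
\label{twist}
\end{equation}
In this case $R^J=J_{1,1}^{-1}RJ_{1,1}$ is a Hecke symmetry. Indeed, the operator (\ref{twist}) with $j=k=l=1$ conjugates the pair $R_1,R_2$ into the pair $R_1^J,R_2^J$.

\item Let $J=1+\dots$ be a formal power series in several variables which satisfies (\ref{twist}) in degrees less than $r$. Then the terms of degree $r$ in the difference of the two sides are 3-cocycles. This is the lowest order term of the pentagon identity for the ratio of the two sides. If these {\em obstructions} are coboundaries, the terms of degree $r$ in $J$ can be changed so that (\ref{twist}) holds in degree $r$.
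\end{enumerate}
The last property holds for the cochains of any bialgebra.

Let $Z(R)$ be the space of all $X\in\End(\vv)$ such that $R+zX$ satisfies (\ref{YB}) modulo $z^2$. It contains the tangent space $\mathfrak o(R)$ to the $G$-orbit of $R$.

\begin{proposition}
\label{pro:H2}
The map $\phi\mapsto[R,\phi_{1,1}]$ induces an isomorphism $H^2(E)\cong Z(R)/\mathfrak o(R)$.
\end{proposition}

\Proof The map is well defined by property 2 and the formula for $(df)_{1,1}$.

Suppose that $[R,\phi_{1,1}]\in\mathfrak o(R)$. After subtracting a coboundary we may assume that $\phi$ is normalized and $[R,\phi_{1,1}]=0$. This means that the bilinear form $\phi$ vanishes on the quadratic relations of $E$. Hence in the square zero extension $E\oplus\C$ defined by $\phi$ the elements $(t_{ij},0)$ satisfy these relations. The extension splits, so $\phi$ is a coboundary.

Now let $X\in Z(R)$. It defines a first order deformation of the representation of ${\cal H}_k(q)$ in $V^{\ot k}$. Since ${\cal H}_k(q)$ is semisimple, there are operators $u_k$ with $X_i=[R_i,u_k]$ for all $i<k$. Put $u_0=u_1=0$. Then $\phi_{k,l}=u_{k+l}-u_k\ot I-I\ot u_l$ is a cocycle and $[R,\phi_{1,1}]=X$. \qed

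\section{The general form of a triangular Hecke symmetry}
\label{sec:form}

Let $T\subset G$ be the diagonal torus. Its weight lattice $\Z^N$ has the basis $\ep_i$ and the form $(\ep_i,\ep_j)=s_i\delta_{ij}$. The matrix units $h_i^j$, given by $h_i^j(x_k)=\delta_k^jx_i$, have weights $\ep_i-\ep_j$. Let $Q$ be the lattice spanned by the simple roots $\al_i=\ep_i-\ep_{i+1}$. The root $\al_i$ is {\em odd} if $s_i\ne s_{i+1}$.

We extend $p\in\PP_s$ to a bicharacter of $\Z^N$ by $p(\ep_i,\ep_j)=p_{ij}$. Then
\begin{equation}
p(\mu,\nu)\,p(\nu,\mu)=q^{2(\mu,\nu)},\qquad \vartheta(\mu):=p(\mu,\mu)=\prod_iq_i^{\mu_i^2}.
\label{theta}
\end{equation}

We shall work with two copies of the root lattice. For $\ga=(a,b)\in Q\oplus Q$ put
$$
\bar\ga=a-b,\qquad g_\ga(\nu)=p(a,\nu)\,p(\nu,b),\quad \nu\in\Z^N.
$$
The elements $\beta=(\al_i,0)$ and $\beta=(0,\al_i)$ are called {\em simple}. We associate with them the matrices $e_\beta=h_i^{i+1}$ and $e_\beta=h_{i+1}^i$ respectively. The {\em height} ${\rm ht}\,\ga$ is the sum of the coordinates of $\ga$ in the basis of simple elements.

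\begin{definition}\rm
An element $\ga$ is {\em resonant} if $g_\ga=1$. The resonant elements form a lattice $\Lambda_p$. Let $\Gamma_s$ be the set of the following elements of $Q\oplus Q$:
\begin{enumerate}
\item[I.] $(\al_i,\al_j)$ for all $i,j$, and $(\al_i+\al_j,0)$, $(0,\al_i+\al_j)$ for $|i-j|\ge2$;
\item[II.] $(2\al_i,0)$ and $(0,2\al_i)$ for odd $\al_i$;
\item[III.] $(\al_{i-1}+2\al_i+\al_{i+1},0)$ and $(0,\al_{i-1}+2\al_i+\al_{i+1})$ for odd $\al_i$, $2\le i\le N-2$.
\end{enumerate}
We put $\Gamma(p)=\Gamma_s\cap\Lambda_p$.
\end{definition}

To each $\ga\in\Gamma(p)$ we assign an operator $X_\ga$ of weight $\bar\ga$. In types I and II we write $\ga=\beta+\beta'$ with simple $\beta,\beta'$ and put
\begin{equation}
X_\ga=[R_p,\,e_\beta\ot e_{\beta'}].
\label{X12}
\end{equation}
For the two elements of type III we put, respectively,
\begin{equation}
\begin{aligned}
X_\ga&=(R_p-q_i)\,(h_{i-1}^{i+1}\ot h_i^{i+2})\,(R_p-q_{i+1}),\\
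X_\ga&=(R_p-q_{i+1})\,(h^{i-1}_{i+1}\ot h^i_{i+2})\,(R_p-q_i).
\end{aligned}
\label{X3}
\end{equation}
The torus $T$ acts on the space $\C^{\Gamma(p)}$ of vectors $c=(c_\ga)$, multiplying $c_\ga$ by the character $\bar\ga$.

Note that the transpose of $R_p$ is $R_{p'}$, where $p'$ is the transpose of $p$. This symmetry interchanges the two copies of $Q$.

\begin{definition}\rm
A Hecke symmetry $R$ is {\em triangular} if there are a basis $\{y_i\}$ of $V$ and integers $d_i$ with the following property: $y_k\ot y_l$ can occur in $R(y_i\ot y_j)$ only if $\{k,l\}=\{i,j\}$ or $d_k+d_l>d_i+d_j$.
\end{definition}

\begin{theorem}
\label{main}
For each $s$ and each $p\in\PP_s$ fix a $T$-stable complement $\mathfrak m_p$ to $Z(R_p)$ in $\End(\vv)$.
\begin{enumerate}
\item[\rm 1.] There is a unique polynomial map $Y:\C^{\Gamma(p)}\to\mathfrak m_p$ without constant and linear terms such that
$$
R(p,c)=R_p+\sum_{\ga\in\Gamma(p)}c_\ga X_\ga+Y(c)
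$$
is a Hecke symmetry for every $c$.

\item[\rm 2.] For a Hecke symmetry $R$ the following conditions are equivalent:

{\rm (a)} $R$ lies in the same connected component of $\Y$ as a standard symmetry;

{\rm (b)} $R$ is skew-invertible and triangular;

{\rm (c)} $R$ is equivalent to some $R(p,c)$.

\item[\rm 3.] The symmetries $R(p,c)$ and $R(p',c')$ are equivalent if and only if $p=p'$ and $c'\in Tc$.

\item[\rm 4.] For each of the $2^N$ sequences $s$, the orbits of the symmetries $R(p,c)$, $p\in\PP_s$, form one connected component of $\Y$, and these components are distinct. On this component the HP series of the $R$-exterior algebra is $(1+t)^m/(1-t)^n$, so the bi-rank is $(m|n)$.
\end{enumerate}
\end{theorem}

The theorem is proved in Sections \ref{sec:hom}--\ref{sec:comp}. The linearization of (\ref{YB}) is injective on $\mathfrak m_p$. Therefore the homogeneous components of $Y$ are found one after another from linear systems, and $Y$ is unique. The content of Claim 1 is that all these systems are solvable and that the process stops.

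\begin{remark}\rm
The set $\Gamma_s$ consists of the degrees of the defining relations \cite{Y} of the tensor product of the two nilpotent parts of $U_q(gl(m|n))$, with the cubic Serre relations left out. The latter are never resonant. So the numbers $c_\ga$ resemble the linking and root vector parameters of Andruskiewitsch and Schneider \cite{AS}. We do not use their theory.
\end{remark}

The next lemma is responsible both for the polynomiality and for the global statements.

\begin{lemma}
\label{lem:pos}
The map $\ga\mapsto\bar\ga$ is injective on $\Lambda_p$. Hence there are a cocharacter $\xi$ of $T$ and an integer $M>0$ such that $\langle\xi,\bar\ga\rangle=M\,{\rm ht}\,\ga$ for all $\ga\in\Lambda_p$. Besides, $\vartheta(a)=\vartheta(b)$ for $(a,b)\in\Lambda_p$.
\end{lemma}

\Proof If $(a,a)$ is resonant, then $q^{2(a,\nu)}=1$ for all $\nu$ by (\ref{theta}), so $a=0$. Thus the height is a linear function of $\bar\ga$ on $\Lambda_p$, and a positive multiple of it extends to an integer valued function on $\Z^N$. The last claim follows from $g_\ga(a-b)=\vartheta(a)/\vartheta(b)$. \qed

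To end the Section, we describe which resonances can occur together. Put
$$
\langle(a,b),(a',b')\rangle=(a,a')-(b,b').
$$

\begin{proposition}
\label{pro:adm}
A subset $\Sigma\subset\Gamma_s$ is contained in $\Gamma(p)$ for some $p\in\PP_s$ if and only if the form $\langle\,,\rangle$ vanishes on $\Z\Sigma$ and the map $\ga\mapsto\bar\ga$ is injective on $\Z\Sigma$. All such $p$ are obtained from one of them by multiplication by the alternating bicharacters of $\Z^N/\Z\bar\Sigma$.
\end{proposition}

\Proof The conditions are necessary by Lemma \ref{lem:pos}, since $\vartheta(a)=\pm q^{(a,a)}$.

Suppose they hold. For $(a,b)\in\Z\Sigma$ and $\nu\in\Z^N$ put $\Omega(a-b,\nu)=-(a+b,\nu)$. This is well defined and alternating on $\Z\bar\Sigma$, so it extends to a rational alternating form on $\Z^N$. Let $|\mu|=\sum_{s_i=-1}\mu_i$, fix $\log q$, and put
$$
p(\mu,\nu)=(-1)^{|\mu||\nu|}\,q^{(\mu,\nu)+\Omega(\mu,\nu)}.
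$$
Then $p\in\PP_s$ and $g_\ga(\nu)=(-1)^{(|a|+|b|)|\nu|}$ for $\ga=(a,b)\in\Sigma$. The number $|a|+|b|$ is even. In type II this is clear. In type I the equality $\langle\ga,\ga\rangle=0$ forces the two roots to have the same parity, and in type III it forces $s_{i-1}\ne s_{i+2}$.

Finally, the ratio $\chi$ of two elements of $\PP_s$ is an arbitrary alternating bicharacter, and it multiplies $g_\ga$ by $\chi(\bar\ga,\cdot)$. \qed

\section{RTT algebra: homology and first order deformations}
\label{sec:hom}

From now on $E=E(R_p)$. Its relations are $t_{ij}^2=0$ for $s_i\ne s_j$ and, for $i<k$, $j<l$,
\begin{equation}
\begin{array}{ll}
t_{rl}t_{rj}=q_r^{-1}p_{lj}\,t_{rj}t_{rl},\qquad & t_{kr}t_{ir}=q_r^{-1}p_{ik}\,t_{ir}t_{kr},\\[2mm]
t_{kj}t_{il}=p_{ik}p_{jl}\,t_{il}t_{kj}, & t_{kl}t_{ij}=p_{ik}p_{lj}\,t_{ij}t_{kl}-\omega p_{ik}\,t_{il}t_{kj}.
\end{array}
\label{rel}
\end{equation}
They show that $E$ is spanned by the lexicographically ordered monomials in which each $t_{ij}$ with $s_i\ne s_j$ occurs at most once.

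These monomials form a basis. Indeed, let $V_\la\subset V^{\ot|\la|}$ be the image of a primitive idempotent of type $\la$ of the Hecke algebra. The HP series of $E$ is $\sum_\la(\dim V_\la)^2t^{|\la|}$. The numbers $\dim V_\la$ are determined by the HP series of the $R$-exterior algebra \cite[Section 3]{GPS}, which for $R_p$ is $(1+t)^m/(1-t)^n$. So they are the same as for the super-flip, and the sum equals $(1+t)^{2mn}/(1-t)^{m^2+n^2}$, as required.

We give $t_{ij}$ the {\em weight} $\ep_i-\ep_j$. The dual grading of cochains is the one defined by the action of $T$.

Let $A^+$ be obtained from $E$ by putting $t_{ij}=0$ for $i>j$ and inverting the elements $t_{ii}$. It is a bialgebra in which the $t_{ii}$ are group-like. We have $A^+=B^+\rtimes\Z^N$, where $\Z^N$ is generated by the $t_{ii}$, and $B^+$ is the $Q$-graded algebra generated by
$$
u_{ij}=t_{ii}^{-1}t_{ij},\qquad \deg u_{ij}=\ep_i-\ep_j,\qquad i<j.
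$$
By transposition we get $A^-$ and $B^-$. The generators of $B^-$ are $u_{ji}=t_{ii}^{-1}t_{ji}$, $i<j$, and we give them the same degrees $\ep_i-\ep_j$. Thus $B=B^+\ot B^-$ is graded by $Q\oplus Q$.

\begin{proposition}
\label{pro:torE}
The space $(\Tor^E_r)_\mu$ vanishes unless $\mu=\bar\ga$ for some $\ga\in\Lambda_p$. In that case
$$
(\Tor^E_r)_{\bar\ga}\cong\bigoplus_k\,(\Tor^B_k)_\ga\ot{\textstyle\bigwedge}^{r-k}\,\C^N.
$$
\end{proposition}

\Proof Give $t_{ij}$ the height $|i-j|$. In the last relation (\ref{rel}) the height of the last term exceeds that of the other two by
$$
\delta=|i-l|+|k-j|-|i-j|-|k-l|.
$$
This number is twice the length of $[i,k]\cap[j,l]$. So $\delta\ge0$, with equality only for $k\le j$ or $l\le i$.

Multiply the last term by $z^\delta$ and denote the resulting algebra by $E_z$. For $z\ne0$ it is isomorphic to $E$ by a rescaling of the generators. The ordered monomials span it over $\C[z]$ and are independent for each $z\ne0$, so they form a basis for every $z$, including $z=0$. Hence all the $E_z$ are Koszul algebras with the same HP series \cite[Chapter 4]{PP}. The counit $\ve$ is a character of each of them.

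Consider $E_0$ first. It is graded by $Q\oplus Q$, where for $i\le j$
$$
\deg t_{ij}=(\ep_i-\ep_j,0),\qquad \deg t_{ji}=(0,\ep_i-\ep_j).
$$
From (\ref{rel}) we read off that in $E_0$
$$
t_{kk}\,y=g_\ga(\ep_k)\,y\,t_{kk}\quad(\deg y=\ga),\qquad
t_{kl}t_{ij}=\frac{p_{ik}}{p_{jl}}\,t_{ij}t_{kl}\quad(i<j,\ k>l).
$$
It follows that, after the $t_{kk}$ are inverted, the generators of $B^+$ commute with those of $B^-$. So this localization of $E_0$ is $B\rtimes\Z^N$, where $\Z^N$ acts on $B_\ga$ by the character $g_\ga$.

The localization is flat and $\ve(t_{kk})=1$, so it does not change $\Tor$. Thus $\Tor^{E_0}$ is the homology of $\Z^N$ with coefficients in the bar complex of $B$. The part of degree $\ga$ of this complex contributes nothing if $g_\ga\ne1$, and it is tensored with $\bigwedge\C^N$ if $g_\ga=1$. This proves the formula for $E_0$.

To pass to $E$, we compute $\Tor^{E_z}$ from the Koszul bimodule resolution. The terms of the resulting complex are dual to the components of the quadratic dual algebra, so their dimensions do not depend on $z$. In a fixed weight $\mu$ we get a complex of finitely generated free $\C[z]$-modules, graded by the height with ${\rm ht}\,z=-1$. It is the direct sum of a contractible complex and a complex $(\Tor^{E_0})_\mu\ot\C[z]$ whose differential is divisible by $z$.

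By Lemma \ref{lem:pos} there is at most one resonant $\ga$ with $\bar\ga=\mu$. So all elements of $(\Tor^{E_0})_\mu$ have the same height, and that differential is zero. It remains to put $z=1$. \qed

The next statement is proved in the Appendix.

\begin{proposition}
\label{pro:low}
Let $\ga$ be a nonzero resonant element. Then
\begin{enumerate}
\item[\rm 1.] $(\Tor_1^B)_\ga=0$;
\item[\rm 2.] $(\Tor_2^B)_\ga$ is one-dimensional if $\ga\in\Gamma(p)$, and is zero otherwise;
\item[\rm 3.] $(\Tor_3^B)_\ga=0$ if $\ga$ is a sum of elements of $\Gamma(p)$.
\end{enumerate}
\end{proposition}

Combining the two propositions, we get the following.

\begin{corollary}
\label{cor:H}
\begin{enumerate}
\item[\rm 1.] The identity component of the stabilizer of $R_p$ is $T$.
\item[\rm 2.] The space $H^2(E)$ has dimension $N(N-1)/2$ in weight zero, dimension one in each weight $\bar\ga$, $\ga\in\Gamma(p)$, and no other weights.
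\item[\rm 3.] If $\ga$ is a nonempty sum of elements of $\Gamma(p)$ and $\ga\notin\Gamma(p)$, then $H^3(E)_{\bar\ga}=0$.
\end{enumerate}
\end{corollary}

\begin{proposition}
\label{pro:Z}
Let $Z_0$ be the weight zero part of $Z(R_p)$. Then $\dim Z_0=N(N-1)/2$ and
$$
Z(R_p)=\mathfrak o(R_p)\oplus Z_0\oplus\bigoplus_{\ga\in\Gamma(p)}\C X_\ga .
$$
\end{proposition}

\Proof The weights of $\mathfrak o(R_p)$ are of the form $\ep_i-\ep_j$, $i\ne j$, and no $\bar\ga$ with $\ga\in\Gamma(p)$ is of this form. By Proposition \ref{pro:H2} and Corollary \ref{cor:H}, the space $Z(R_p)_{\bar\ga}$ is therefore a line. The operators (\ref{X12}) and (\ref{X3}) are nonzero by (\ref{Rp}). So we only have to show that they belong to $Z(R_p)$.

{\em Types I and II.} For a simple $\beta$ we regard $g_\beta$ as the diagonal matrix with entries $g_\beta(\ep_k)$, and also as the corresponding character of $E$. By (\ref{Rp}), the operator $R_p$ commutes with $e_\beta\ot I+g_\beta\ot e_\beta$. Hence the operators $\sum_rg_\beta^{\ot(r-1)}\ot e_\beta\ot I^{\ot(k-r)}$ define a linear form $D_\beta$ on $E$, and
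$$
D_\beta(xy)=D_\beta(x)\ve(y)+g_\beta(x)D_\beta(y).
$$
If $\ga=\beta+\beta'$ is resonant, then $g_{\beta'}=g_\beta^{-1}$. The last formula then shows that
\begin{equation}
\phi_\ga=(g_\beta^{-1}D_\beta)\ot D_{\beta'}
\label{phi}
\end{equation}
is a 2-cocycle. Its component $(\phi_\ga)_{1,1}$ is a nonzero multiple of $e_\beta\ot e_{\beta'}$, so $X_\ga\in Z(R_p)$.

{\em Type III.} By transposition it suffices to treat the first copy of $Q$. We write $1,2,3,4$ for the indices $i-1,\dots,i+2$. Then $q_2$ and $q_3$ are the two eigenvalues of $R=R_p$.

Let $X$ span $Z(R_p)_{\bar\ga}$. It maps the weight space $\ep_3+\ep_4$ of $\vv$ to the weight space $\ep_1+\ep_2$ and kills the other ones. By the linearized Hecke condition it interchanges the eigenvalues of $R$. In particular, $Xv_{34}=\tau v_{12}$ for some $\tau$, where
$$
v_{34}=x_3\ot x_4+q_3^{-1}p_{34}\,x_4\ot x_3,\qquad v_{12}=x_1\ot x_2+q_2^{-1}p_{12}\,x_2\ot x_1
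$$
have eigenvalues $q_3$ and $q_2$. The operator $X$ is proportional to (\ref{X3}) exactly when $\tau=0$.

In the weight space $\ep_2+\ep_3+\ep_4$ of $V^{\ot3}$ there is a vector $v$ with $R_1v=R_2v=q_3v$, namely
$$
v=x_2\ot v_{34}+\dots=q_3^{-2}p_{23}p_{24}\,v_{34}\ot x_2+\dots
$$
On the weight space $\ep_1+2\ep_2$ there is a covector $\psi$ with $\psi R_1=\psi R_2=q_2\psi$. It can be normalized so that
$$
\psi(v_{12}\ot x_2)=1,\qquad \psi(x_2\ot v_{12})=q_2^{-1}p_{21}.
$$
The linearized braid relation, taken between $\psi$ and $v$, gives
$$
(q^2+1+q^{-2})\,\psi(X_1v-X_2v)=0,\qquad\mbox{that is,}\qquad \tau\,(q_3^{-2}p_{23}p_{24}-q_2^{-1}p_{21})=0.
$$
The resonance condition $g_\ga(\ep_2)=1$ says that $p_{23}p_{24}=q_2^{-1}p_{21}$. Since $q_3^2\ne1$, we get $\tau=0$. \qed

\section{Construction of the symmetries $R(p,c)$}
\label{sec:constr}

In this Section the $c_\ga$, $\ga\in\Gamma(p)$, are formal variables. A series in them is called {\em equivariant} if the coefficient of each monomial $\prod c_\ga^{n_\ga}$ has weight $\sum n_\ga\bar\ga$.

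Choose cocycles $\phi_\ga$ of weights $\bar\ga$ with $[R_p,(\phi_\ga)_{1,1}]=X_\ga$. In types I and II we take multiples of (\ref{phi}).

\begin{proposition}
\label{pro:twist}
There is an equivariant formal twist $J=1+\sum_\ga c_\ga\phi_\ga+\dots$
\end{proposition}

\Proof We construct $J$ degree by degree. The obstruction at a monomial $\prod c_\ga^{n_\ga}$ of degree at least two lies in $H^3(E)_{\bar\eta}$, where $\eta=\sum n_\ga\ga$. By Corollary \ref{cor:H} this space vanishes unless $\eta\in\Gamma(p)$.

Suppose that $\eta\in\Gamma(p)$. Its height is at least four, so it is of type III. Up to transposition the monomial must then be $c_{\ga}c_{\ga'}$ with
$$
\ga=(2\al_i,0),\qquad \ga'=(\al_{i-1}+\al_{i+1},0).
$$
Here $H^3(E)_{\bar\eta}\ne0$, and we need a separate argument.

Let $L=\C[\Z^N]\subset A^+$. Call a cochain of $A^+$ {\em balanced} if it factors through
$$
\C\ot_LA^+\ot_L\dots\ot_LA^+\ot_L\C .
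$$
This space is the space of $\Z^N$-coinvariants of a tensor power of $B^+$. So the balanced cochains form a complex, isomorphic to the resonant part of the cochain complex of $B^+$. Each term of the differential of a balanced cochain is balanced. Since the $t_{kk}$ are group-like in $A^+$, a product of balanced cochains is balanced as well.

For $\beta=(\al_j,0)$ the form $D_\beta$ is the off-diagonal entry of a triangular two-dimensional representation of $E$. In this representation the $t_{kl}$ with $k>l$ vanish and the $t_{kk}$ are invertible. So $D_\beta$ comes from $A^+$, and $\phi_\ga$, $\phi_{\ga'}$ come from cocycles of $A^+$. These cocycles are balanced by the Leibniz rule for $D_\beta$ and the equality $g_{\beta'}=g_\beta^{-1}$.

Therefore the obstruction at $c_\ga c_{\ga'}$ comes from a balanced 3-cocycle of $A^+$ of weight $\bar\eta$. Such a cocycle is a coboundary, since $(\Tor_3^B)_\eta=0$ by Proposition \ref{pro:low}. Thus all obstructions vanish. At each step the correction can be chosen of the required weight. \qed

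\noindent{\bf Proof of Claim 1 of Theorem \ref{main}.}
The series $R_p^J=R_p+\sum c_\ga X_\ga+\dots$ is an equivariant formal solution of (\ref{YB}). By Lemma \ref{lem:pos}, the value of $\xi$ on the weight of a monomial of degree $r$ is at least $2Mr$. The space $\End(\vv)$ has finitely many weights. Hence every equivariant series with values in this space is a polynomial, and the degrees of such polynomials are bounded.

It remains to move the higher coefficients into $\mathfrak m_p$. We do this by induction on the degree $r\ge2$, using the decomposition of Proposition \ref{pro:Z}. A coefficient of degree $r$ has nonzero weight, so it has no component in $Z_0$. The components in $\mathfrak o(R_p)$ are removed by conjugation with an equivariant series in $G$ which differs from $I$ by terms of degree $r$. The components along the $X_\ga$ are removed by an equivariant substitution which adds terms of degree $r$ to the $c_\ga$. Both operations preserve (\ref{YB}) and the terms of lower degree. \qed

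The construction shows that the map $c\mapsto R(p,c)$ is $T$-equivariant. In particular,
\begin{equation}
\lim_{z\to0}\ \xi(z)\cdot R(p,c)=R_p .
\label{lim}
\end{equation}

\section{The connected components}
\label{sec:comp}

Let $\pi$ be the quotient map from $\End(\vv)$ to the spectrum of its algebra of $G$-invariants. Each fiber of $\pi$ contains a unique closed orbit, which lies in the closure of every orbit of this fiber. We use two results of Luna.
\begin{enumerate}
\item[(L1)] The orbit of a $T$-fixed point is closed, and the restriction of $\pi$ to the space of $T$-fixed points is a finite morphism \cite{L2}.

\item[(L2)] Let a point $x$ have a closed orbit and the stabilizer $T$. Let $\mathfrak n$ be a $T$-stable complement to the tangent space of this orbit, and let ${\cal N}\subset\mathfrak n$ be the set of vectors whose $T$-orbits have $0$ in the closure. Then $[g,y]\mapsto g(x+y)$ is a bijection from $G\times^T{\cal N}$ onto $\pi^{-1}(\pi(x))$. This is a consequence of the slice theorem \cite{L1}.
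\end{enumerate}

\begin{lemma}
\label{lem:stab}
If $g\in G$ takes $R_p$ to $R_{p'}$, then $g\in T$ and $p=p'$.
\end{lemma}

\Proof By Corollary \ref{cor:H} the element $g$ normalizes $T$, so it is a monomial matrix. For $i\ne j$, the vector $x_i\ot x_j$ occurs in its own image under a standard symmetry exactly when $i<j$. Hence the permutation defined by $g$ preserves the order and is trivial. \qed

So (L2) applies to $x=R_p$, with
$$
\mathfrak n=Z_0\oplus\bigoplus_{\ga\in\Gamma(p)}\C X_\ga\oplus\mathfrak m_p.
$$

\begin{proposition}
\label{pro:fib}
A Hecke symmetry $R$ satisfies $\pi(R)=\pi(R_p)$ if and only if it is equivalent to some $R(p,c)$. The vector $c$ is unique up to the action of $T$.
\end{proposition}

\Proof By (\ref{lim}) we have $R(p,c)-R_p\in{\cal N}$. Together with (L2), this gives the ``if'' part and the uniqueness.

Conversely, by (L2) we may assume that $R=R_p+y$ with $y\in{\cal N}$. By the Hilbert-Mumford criterion there is a cocharacter $\zeta$ of $T$ which is positive on all weights occurring in $y$. In particular, $y$ has no component in $Z_0$.

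Let $c_\ga$ be the coefficient of $X_\ga$ in $y$. By equivariance, $\zeta$ is also positive on all weights occurring in $y'=R(p,c)-R_p$. Moreover, $y-y'\in\mathfrak m_p$. Subtract the equations (\ref{YB}) for $R_p+y$ and $R_p+y'$. We see that the component of $y-y'$ of the lowest $\zeta$-degree lies in $Z(R_p)\cap\mathfrak m_p=0$. Hence $y=y'$. \qed

By (L1) and Lemma \ref{lem:stab}, the points $\pi(R_p)$ are distinct for distinct $p$. So Claim 3 of the theorem is proved.

Let $\Y_s$ be the union of the orbits of the symmetries $R(p,c)$, $p\in\PP_s$. By Claim 3 these sets are disjoint.

\begin{proposition}
\label{pro:comp}
The set $\Y_s$ is a connected component of $\Y$.
\end{proposition}

\Proof The group $G$ and the set $\PP_s$ are connected, and each family $R(p,\cdot)$ is connected and contains $R_p$. So $\Y_s$ is connected.

The standard symmetries with $p\in\PP_s$ form a closed set of $T$-fixed points. Its image under $\pi$ is closed by (L1). Hence $\Y_s$ is closed by Proposition \ref{pro:fib}.

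Let us prove that $\Y_s$ is open. Consider the $T$-variety ${\cal S}=\Y\cap(R_p+\mathfrak n)$ and the ideal $\mathfrak i$ of the point $R_p$ in its coordinate ring. The weights of $\mathfrak i/\mathfrak i^2$ are among $0$ and $-\bar\ga$, $\ga\in\Gamma(p)$. So $\xi$ is negative on all nonzero weights of all the spaces $\mathfrak i^k/\mathfrak i^{k+1}$.

Let $f$ be a linear coordinate on $\mathfrak n$ of weight $-\mu$, where $\mu\ne0$ and $\langle\xi,\mu\rangle\le0$. Then $f\in\bigcap_k\mathfrak i^k$. By Krull's theorem, $f$ vanishes on ${\cal S}$ near $R_p$. Thus for all $R\in{\cal S}$ near $R_p$ the limit $\lim_{z\to0}\xi(z)\cdot R$ exists and equals the weight zero part $R^0$ of $R$.

The point $R^0$ belongs to the variety $\Y^T$ of $T$-fixed Hecke symmetries. The tangent space of $\Y^T$ at $R_p$ lies in $Z_0$, and $\dim Z_0=\dim\PP_s$. So $\Y^T$ coincides near $R_p$ with the family of standard symmetries. Hence, in a smaller neighbourhood, $R^0=R_{p'}$ with $p'\in\PP_s$, and $R\in\Y_s$ by Proposition \ref{pro:fib}.

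The map $(g,y)\mapsto g(R_p+y)$ from $G\times\mathfrak n$ to $\End(\vv)$ is smooth at $(1,0)$, and $\Y$ is $G$-stable. Therefore $\Y_s$ contains a neighbourhood of $R_p$ in $\Y$. The interior of $\Y_s$ is thus an open $G$-stable set containing all $R_p$, $p\in\PP_s$. By (\ref{lim}) it contains all $R(p,c)$. \qed

The dimensions of the components of the $R$-exterior algebra are ranks of projectors which depend continuously on $R$. So they are constant on $\Y_s$. This proves Claim 4 and the equivalence of (a) and (c).

\medskip
\noindent{\bf End of the proof of Theorem \ref{main}.}
It remains to compare (b) and (c). The determinant ${\cal D}(R)$ of the map $Y\mapsto{\rm Tr}_{(2)}(R(I\ot Y))$ is a $G$-invariant polynomial. A $T$-fixed Hecke symmetry has the form
$$
R^0(x_i\ot x_i)=a_{ii}\,x_i\ot x_i,\qquad R^0(x_i\ot x_j)=a_{ij}\,x_i\ot x_j+b_{ij}\,x_j\ot x_i\quad(i\ne j),
$$
and ${\cal D}(R^0)=\det\|a_{ij}\|\prod_{i\ne j}b_{ij}$. In particular, ${\cal D}(R_p)\ne0$. So (c) implies (b) by (\ref{lim}).

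Conversely, let $R$ be skew-invertible and triangular in the basis $\{x_i\}$. The cocharacter $(d_1,\dots,d_N)$ contracts it to a $T$-fixed Hecke symmetry $R^0$ with ${\cal D}(R^0)\ne0$. Hence all $b_{ij}\ne0$.

The Hecke condition now gives $a_{ii}\in\{q,-q^{-1}\}$, $a_{ij}+a_{ji}=\omega$ and $b_{ij}b_{ji}-a_{ij}a_{ji}=1$. The braid relation, applied to $x_i\ot x_i\ot x_j$ and to $x_i\ot x_j\ot x_k$ with distinct $i,j,k$, gives
$$
a_{ij}a_{ji}=0,\qquad a_{ij}a_{jk}+a_{ik}a_{ji}=a_{jk}a_{ik}.
$$
So the condition $a_{ij}=\omega$ defines a total order on the indices. After a permutation of the basis $R^0$ is standard, and (c) follows from Proposition \ref{pro:fib}. \qed

\section{Examples}
\label{sec:ex}

Let first $n=0$. Then the isotropic elements of $\Gamma_s$ are the pairs $(\al_i,\al_j)$. By Proposition \ref{pro:adm}, a set of such pairs can be resonant exactly when it is the graph of an isometric bijection without cycles between two sets of simple roots. This is a Belavin-Drinfeld triple. The weights $\bar\ga$ are linearly independent, so each $c_\ga$ can be made equal to $0$ or $1$. Thus in the even case our data reduce to those of \cite{BD,ESS,S}.

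Let $N=2$ and $s=(1,-1)$. The element $(2\al_1,0)$ is resonant for $p_{12}=\pm q^{-1}$, and $(0,2\al_1)$ is resonant for $p_{12}=\pm q$. We get the symmetries $R_p+c\,h_1^2\ot h_1^2$ and their transposes, which appear in \cite{Hi}.

The quartic relation first occurs for $N=4$. Take $s=(1,1,-1,-1)$ and any $p$ with
$$
p_{1k}\,p_{2k}=p_{3k}\,p_{4k},\qquad k=1,\dots,4.
$$
Such $p$ exist by Proposition \ref{pro:adm}. Put $v=x_1\ot x_2-qp_{12}\,x_2\ot x_1$ and define $X$ by
$$
X(x_3\ot x_4)=qp_{34}\,v,\qquad X(x_4\ot x_3)=v,
$$
the other basis vectors being killed. The higher multiples of the weight of $X$ do not occur in $\End(\vv)$. So $R_p+cX$ is a Hecke symmetry of bi-rank $(2|2)$ for all $c$. Its leading term does not come from a pair of simple root vectors.

Now let $N=2k$ and $s=(1,-1,\dots,1,-1)$. The roots $\al_1,\al_3,\dots,\al_{2k-1}$ are odd and mutually orthogonal. By Proposition \ref{pro:adm}, all the $k(k+1)/2$ elements $(\al_{2i-1}+\al_{2j-1},0)$, $i\le j$, can be made resonant together. Their weights span a lattice of rank $k$. Hence, for one fixed $p$, Theorem \ref{main} gives a family of inequivalent Hecke symmetries of bi-rank $(k|k)$ with $k(k-1)/2$ continuous parameters. Like all symmetries $R(p,c)$, they are skew-invertible, so the constructions of \cite{GPS} apply to them.

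Finally, we show the limits of the theorem. The eight-vertex solution from \cite{Hi},
$$
R=\frac12\begin{pmatrix}
\omega+2&0&0&\omega\\
0&\omega&q+q^{-1}&0\\
0&q+q^{-1}&\omega&0\\
\omega&0&0&\omega-2
\end{pmatrix},
$$
is a Hecke symmetry of bi-rank $(1|1)$. For each symmetry of our list with $N=2$ there is a line $\ell\subset V$ such that $R(V\ot\ell)=\ell\ot V$ or $R(\ell\ot V)=V\ot\ell$. For the matrix above, such a line would be invariant under both $h_1^2+h_2^1$ and the non-scalar matrix ${\rm diag}(\omega+2,\,q+q^{-1})$, which is impossible. So this symmetry lies in another component of $\Y$. The description of all components with the classical HP series is not achieved here.

\section*{Appendix}
\setcounter{equation}{0}
\def\theequation{A.\arabic{equation}}

Here we compute the homology of $B^\pm$ and prove Proposition \ref{pro:low}. For the classical Lie superalgebra $gl(m|n)$ and an arbitrary Borel subalgebra the analogous problem was solved by Kapranov and Pimenov \cite{KP}. The operations on partitions used below are those of the Bernstein operators (cf. \cite{Go}).

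For a partition $\la$ and $k\ge0$ put
$$
\kappa^+_k(\la)=(\la_1+1,\dots,\la_k+1,\la_{k+2},\la_{k+3},\dots),\qquad \kappa_k^-(\la)=\kappa_k^+(\la^*)^*,
$$
where $\la^*$ is the conjugate partition. The size of $\kappa^\pm_k(\la)$ strictly increases with $k$.

A {\em path} is a sequence of partitions
$$
\emptyset=\la^0,\ \la^1,\ \dots,\ \la^N=\emptyset,\qquad \la^i=\kappa^{s_i}_{k_i}(\la^{i-1}).
$$
Its {\em degree} is $\sum k_i$ and its {\em content} is $a=\sum|\la^i|\,\al_i$. The coordinates of $a$ in the basis $\ep_i$ are the increments $a_i=|\la^i|-|\la^{i-1}|$. A path is determined by its content.

\begin{proposition}
\label{pro:kost}
The space $(\Tor_k^{B^\pm})_a$ is one-dimensional if there is a path of degree $k$ and content $a$, and is zero otherwise.
\end{proposition}

\Proof By transposition it suffices to consider $B^+$. The algebra $E$ is graded by rows and by columns. By (\ref{rel}), a change of $p$ inside $\PP_s$ multiplies its product by a bicharacter of this grading. On $B^+$ this is a twist by a bicharacter of $Q$, which does not change the graded dimensions of $\Tor$. So we assume that $p_{ij}=1$ for $i\ne j$.

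The formula $R_p(x\ot x_j)=\sum_ix_i\ot x\cdot t_{ij}$ makes $V$ a right $A^+$-module:
$$
x_k\cdot t_{jj}=p_{kj}\,x_k,\qquad x_k\cdot t_{ij}=\omega\,\delta_{ki}\,x_j\quad(i<j).
$$
By the braid relation, the action on $V^{\ot r}$ commutes with ${\cal H}_r(q)$. So the spaces $V_\la$ are $A^+$-modules. They are graded by the weights of $T$, and $B^+_a$ shifts these weights by $-a$.

Let $W$ be the span of $x_2,\dots,x_N$. Let $A'\subset A^+$ and $B'\subset B^+$ be the subalgebras corresponding to the indices $2,\dots,N$, and let $U$ be generated by the elements $u(x_j)=u_{1j}$, $j\ge2$. The RTT relations with the row indices $(1,1)$ and $(i,1)$ give
$$
U=T(W)/\langle{\rm Im}(R_p-q_1)\rangle,\qquad u(w)\,h=h_{(1)}\,u(w\cdot h_{(2)}),\quad w\in W,\ h\in A',
$$
where $T(W)$ is the tensor algebra. Also $B^+=B'\ot U$ as a vector space. So there is the Hochschild-Serre spectral sequence
\begin{equation}
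\Tor_j^{B'}(\Tor^U_k(V_\la,\C),\C)\ \Longrightarrow\ \Tor_{j+k}^{B^+}(V_\la,\C).
\label{HS}
\end{equation}
We claim that, as $A'$-modules,
\begin{equation}
\Tor_k^U(V_\la,\C)\cong W_\mu,\qquad \mu=\kappa_k^{s_1}(\la),
\label{step}
\end{equation}
and the $\ep_1$-coordinate of all weights of this space is $|\la|-|\mu|$.

The algebra $U$ is Koszul. Hence the left hand side of (\ref{step}) is computed by the complex of $A'$-modules $V_\la\ot K_k$, where $K_k=\bigcap_i{\rm Im}(R_i-q_1)\subset W^{\ot k}$. The differential is
$$
v\ot w_1\ot w_2\ot\dots\ \mapsto\ v\cdot u(w_1)\ot w_2\ot\dots
$$

Put $r=|\la|$. Decompose $V^{\ot r}$ according to the positions occupied by $x_1$, and identify each summand with a tensor power of $W$ by deleting these factors. This is compatible with the action of $A'$, which is trivial on $x_1$. We have
$$
R_p(x_1\ot x_1)=q_1x_1\ot x_1,\quad R_p(x_1\ot w)=w\ot x_1+\omega\,x_1\ot w,\quad R_p(w\ot x_1)=x_1\ot w.
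$$
Further, $v\cdot t_{1j}$ is the coefficient of $x_1$ in the first factor of $R_1\cdots R_r(v\ot x_j)$, and $t_{11}$ is a scalar on each summand.

It follows that the differential and the projectors onto $V_\la\ot K_k$ are matrices whose entries are elements of the Hecke algebras acting on tensor powers of $W$. These elements do not depend on $W$. Since the Hecke algebras are semisimple, the homology is a sum of spaces $W_\mu$ with multiplicities independent of $W$. The assertion about the $\ep_1$-coordinate holds because the sum of the coordinates of any weight of the complex is $r$.

The substitution $q\mapsto-q^{-1}$ preserves (\ref{YB}), reverses all parities and conjugates all partitions. So it suffices to find the multiplicities when all $s_i=1$ and $N$ is large. In this case $A^+$ is identified with a Borel subalgebra of $U_q(gl(N))$ \cite{FRT}, up to passing from right to left modules, and $V_\la$ is the simple module of highest weight $\la$.

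We use its parabolic Bernstein-Gelfand-Gelfand resolution for the Levi subalgebra $gl(1)\oplus gl(N-1)$. It is exact for every $q$ which is not a root of unity \cite[Section 3.4]{HK}. Its $k$-th term is the generalized Verma module of highest weight
$$
(\la_{k+1}-k,\ \la_1+1,\dots,\la_k+1,\ \la_{k+2},\dots).
$$
This module is free over $U$, and its space of $U$-coinvariants is the simple Levi module of the same highest weight. The first coordinates of these weights are distinct, so the induced differentials vanish. This proves (\ref{step}).

In (\ref{HS}) the $\ep_1$-coordinate of a weight determines $k$. So the spectral sequence degenerates. By induction on $N$, the space $\Tor^{B^+}(V_\la,\C)$ has a basis labelled by the sequences $\la=\la^0,\dots,\la^N=\emptyset$ with $\la^i=\kappa^{s_i}_{k_i}(\la^{i-1})$. The basis vector has degree $\sum k_i$ and weight $\sum(|\la^{i-1}|-|\la^i|)\ep_i$. Taking $\la=\emptyset$ completes the proof. \qed

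\noindent{\bf Proof of Proposition \ref{pro:low}.}
By the K\"unneth formula, $\Tor^B$ has a basis labelled by pairs of paths. Cutting a path at its empty partitions, we split it into {\em blocks} of positive degree. Different blocks of a path involve disjoint sets of indices, so $\vartheta$ of the content is the product of its values on the blocks. By Lemma \ref{lem:pos}, a resonant pair of paths satisfies
\begin{equation}
\prod_{\rm blocks}\vartheta(a)^{\pm1}=1,
\label{prod}
\end{equation}
where $a$ is the content of a block, and the sign depends on the path containing it.

We number the indices of a block by $1,2,\dots$ and record the block by its increments. The steps $\kappa_0^\pm$ delete the first row or the first column. The other steps we need are
$$
\kappa_k^+(\emptyset)=(1^k),\quad \kappa_1^+(1)=(2),\quad \kappa_2^+(1)=(2,1),\quad \kappa_1^+(2)=(3),\quad \kappa_1^+(1,1)=(2),
$$
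and their conjugates. They give the following complete list of blocks of degrees one and two.
$$
\begin{array}{c|l|l|l}
\mbox{degree}&\mbox{increments}&\mbox{condition}&\mbox{values of }\vartheta\\ \hline
1&(1,-1)&&q^{\pm2},\ -1\\
2&(2,-2)&s_1\ne s_2&1\\
2&(2,-1,-1)&s_1=s_2&q^{\pm6},\ -q^{\pm4}\\
2&(1,1,-2)&s_2=s_3&q^{\pm6},\ -q^{\pm4}\\
2&(1,1,-1,-1)&s_2\ne s_3&1,\ -q^{\pm2}
\end{array}
$$

Claim 1 follows from the first line and (\ref{prod}). In total degree two, the pairs of blocks of degree one give exactly the elements of type I. The second and the fifth lines give the elements of types II and III. The third and the fourth lines are excluded by (\ref{prod}). This proves Claim 2.

Consider total degree three. A product of three numbers from $\{q^{\pm2},-1\}$ is never $1$, and no block of degree two has its value of $\vartheta$ in this set. So (\ref{prod}) leaves only a single block of degree three with $\vartheta(a)=1$. By (\ref{theta}), this equality means that $\sum s_ia_i^2=0$ and that $\sum_{s_i=-1}a_i^2$ is even. In particular, $\sum a_i^2$ is divisible by $4$.

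Let $\mathsf u$ stand for either of the strings $2$ and $1,1$. Let $\mathsf d$ stand for $-2$ or $-1,-1$, and let $\mathsf d'$ stand for $-3$ or $-1,\mathsf d$. The blocks of degree three have the increments
$$
(3,\mathsf d'),\quad (1,2,-2,-1),\quad(\mathsf u,1,\mathsf d'),\quad(\mathsf u,0,\mathsf d),\quad(\mathsf u,-1,1,\mathsf d).
$$
Eight of these eighteen sequences pass the divisibility test.
\begin{enumerate}
\item[i)] For $(3,-1,-1,-1)$ and $(1,1,1,-3)$ the sum $\sum s_ia_i^2$ cannot vanish.

\item[ii)] For $(2,1,-1,-1,-1)$, $(2,-1,1,-1,-1)$, $(1,1,1,-1,-2)$ and $(1,1,-1,1,-2)$ this sum vanishes only if the four increments $\pm1$ have the same parity $s_i$. Each of these sequences contains consecutive increments $1,-1$. If the first of the two steps has the sign $+$, it produces a single row of length at least two. The next step removes exactly one box, so it has the sign $-$. The conjugate case is the same. Thus the parities differ.

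\item[iii)] For $(2,0,-2)$ all three parities coincide, and the sum is $\pm8$.

\item[iv)] For $(1,1,0,-1,-1)$ we have $s_2=s_4\ne s_3$ and $a=\al_1+2\al_2+2\al_3+\al_4$.
\end{enumerate}

Only the last case can be resonant. We show that the corresponding element $\ga$ is not a sum of elements of $\Gamma(p)$. All summands would lie in the same copy of $Q$. A summand of type III would leave the remainder $\al_1+\al_2$ or $\al_3+\al_4$, which is not allowed. So all summands are of types I and II.

The root $\al_2$ can then be paired only with $\al_2$ or $\al_4$. Since $\al_2$ occurs twice and $\al_4$ once, $2\al_2$ is a summand. In the same way $2\al_3$ is a summand. Thus $2\al_2+2\al_3$ is resonant in that copy of $Q$. But
$$
\vartheta(2\al_2+2\al_3)=q_2^4q_4^4=q^{\pm8}\ne1,
$$
which contradicts Lemma \ref{lem:pos}. This proves Claim 3. \qed

\end{document}
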